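\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\spn}{\operatorname{span}_{\Q}}
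\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Benford's Law in all but finitely many bases\\ for discrete-time linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every integer solution of a linear difference equation of order $d$ with
polynomial coefficients is shown to conform to Benford's Law either in no
base at all, or else in every base except the powers of at most $d^d$
integers. The first alternative occurs precisely if the solution eventually
agrees with a polynomial along some arithmetic progression. A similar
dichotomy holds for real solutions. For a fixed base and algebraic
coefficients, all non-obvious failures of the law, in all orders at once,
are traced to a single exceptional growth rate. The results are
unconditional. They rest on an extension of the nonresonance criterion of
Berger and Eshun to variable coefficients, and on a finiteness theorem for
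reciprocals of logarithms.
\end{abstract}

{\small
\noindent{\bf Keywords.} Benford sequence, P-recursive sequence, uniform
distribution mod $1$, nonresonance, logarithms of algebraic numbers.

\noindent{\bf MSC2020.} 11K16, 11B37, 11J71, 11J81, 39A06.}

\section{Introduction}

The leading digits of numbers generated by a recursion are seldom
equidistributed. Much more often they follow the logarithmic distribution
known as {\em Benford's Law\/} (BL), under which a number written in base
$b\ge 2$ begins with the digit $j$ with frequency $\log_b(1+j^{-1})$. A real
sequence is $b$-{\em Benford\/} if its significands, and not merely its first
digits, are distributed logarithmically; precise definitions follow in
Section \ref{sec2}. Classical examples for $b=10$ are the powers of $2$, the
Fibonacci numbers, and the factorials \cite{BD,Dia}; see \cite{BH} for the
general theory.

Each of these three sequences solves a linear difference equation
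\begin{equation}\label{eq}
x_n=a_1(n)x_{n-1}+a_2(n)x_{n-2}+\ldots+a_d(n)x_{n-d}\quad
\mbox{for all large } n,
\end{equation}
where $a_1,\ldots,a_d$ are real rational functions and $a_d\neq 0$. Clearing
denominators makes the coefficients polynomial, and the solutions are known
as {\em P-recursive\/} (or {\em holonomic\/}) sequences. Among them are the
Taylor coefficients of algebraic functions, the values of the classical
orthogonal polynomials, and many of the counting sequences of combinatorics
\cite{Sta}. The question studied in this article is: For which bases $b$ is a
given solution of (\ref{eq}) $b$-Benford?

For constant coefficients, a series of sufficient conditions, see e.g.\
\cite{Ber,KNRS,NS}, led to the theorem of Berger and Eshun
\cite[Thm.3.16]{BE}: All non-trivial solutions are $b$-Benford if and only if
the characteristic roots are ``$b$-nonresonant''. For variable coefficients,
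Farris et al.\ \cite{Far} have treated equations in which a single term
dominates. Yet even for constant integer coefficients the question above has
remained open. When the dominant roots are not real, nonresonance asks for
the rational independence of certain quotients of logarithms, and this has
typically been deduced only from unproven conjectures. Consider for instance
\begin{equation}\label{ex}
x_n=2x_{n-1}-5x_{n-2}\,,
\end{equation}
the case left undecided in \cite[Exp.3.18]{BE}. Its non-trivial solutions are
$b$-Benford exactly if $1$, $\log_b5$ and $\frac1\pi\arctan 2$ are
$\Q$-independent, which does not seem to be known for any specific $b$.
Unconditional statements about most bases, such as those of Deligny and
Jolissaint \cite{DJ}, concern recursions with a single dominant root.

The main result of this article (Theorem \ref{thmint}) answers the question
for all integer solutions of all equations (\ref{eq}), up to a bounded number
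of exceptions:
\begin{quote}\em
If an integer solution of {\rm (\ref{eq})} eventually agrees with a
polynomial along some arithmetic progression, then it is not $b$-Benford for
any $b$. Otherwise it is $b$-Benford for every $b$, except possibly for the
powers of at most $d^d$ integers.
\end{quote}
Nothing is assumed about the characteristic roots, and no conjecture is used.
A similar dichotomy holds for arbitrary real solutions (Theorem
\ref{thmreal}); it appears to be new even for constant coefficients. A second
result fixes the base and lets the equation vary (Theorem \ref{thmfix}). For
$b=10$ it provides one number $\rho$ such that every solution of every
equation (\ref{eq}) with algebraic coefficients is $10$-Benford unless, along
some progression, it vanishes or grows like $r^n$ with
$r\in 10^{\Q}\rho^{\Q}$. Behind both results lies a characterization of BL
for variable coefficients (Theorem \ref{thmchar}).

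To illustrate, the non-trivial solutions of (\ref{ex}) turn out to be
$b$-Benford for all $b$ other than the powers of $5$ and of at most one
further integer. Also, among the three equations (\ref{ex}),
$x_n=2x_{n-1}-3x_{n-2}$, and $x_n=x_{n-1}-2x_{n-2}$, at most one has a
non-trivial solution that is not $10$-Benford. The method bounds the number of
exceptions but does not locate them. In particular, it does not decide
whether the solutions of (\ref{ex}) are $10$-Benford.

Section \ref{sec2} collects definitions and tools. Nonresonance for variable
coefficients is introduced, and shown to characterize BL, in Section
\ref{sec3}. Section \ref{sec4} proves that resonance is rare and deduces the
main results, and Section \ref{sec5} discusses some consequences and open
problems. The required facts about the asymptotics of (\ref{eq}) are derived
in an appendix.

\section{Basic definitions and tools}\label{sec2}

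The symbols $\N$, $\N_0$, $\Z$, $\Q$, $\R$, $\C$ have their usual meaning,
$\Qb\subset\C$ is the field of algebraic numbers, and
$-\pi<\arg w\le\pi$ for $w\in\C\setminus\{0\}$. By convention $\ln 0:=0$, and
$|y|^{\imath\tau}:=e^{\imath\tau\ln|y|}$. The class of $x\in\R^m$ in
$\T^m=\R^m/\Z^m$ is $\langle x\rangle$, and {\em u.d.} stands for
{\em uniformly distributed modulo one}. A {\em base\/} is an integer $b\ge2$;
it is {\em primitive\/} if it is not a perfect power. Each base is a power of
exactly one primitive base, and the logarithms of two different primitive
bases have an irrational quotient. For $x\neq0$, the {\em significand\/}
$S_b(x)$ is the number in $[1,b)$ with $|x|/S_b(x)\in b^{\Z}$, and
$S_b(0):=0$.

\begin{defn}
A real sequence $(x_n)$ is $b$-{\em Benford\/} if, for each $s\in[1,b)$, the
set $\{n:S_b(x_n)\le s\}$ has natural density $\log_b s$.
\end{defn}

A {\em section\/} of $(x_n)$ is any sequence $(x_{nL+\ell})$ with $L\in\N$ and
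$\ell\in\N_0$. A sequence $(x_n)$ is {\em terminating\/} if $x_n=0$ for all
large $n$. It is {\em of polynomial size\/} if, for some $C>0$, the sequence
$(n^{-C}x_n)$ is bounded whereas $(n^Cx_n)$ is not.

\begin{prop}\label{propud}
{\rm (i)} {\rm \cite[Thm.1]{Dia}} A real sequence $(x_n)$ is $b$-Benford if
and only if $(\log_b|x_n|)$ is u.d.

{\rm (ii)} {\rm \cite[Lem.2.4]{BE}} If $(y_{nL+\ell})$ is u.d.\ for each
$\ell\in\{1,\ldots,L\}$, then so is $(y_n)$.
\end{prop}

Recall also that for a u.d.\ sequence the frequency of visits to an arc of
$\T$ tends to the length of that arc uniformly over all arcs \cite{KN}. Let
$\cF$ be the real vector space spanned by the functions $z\ln z$ and $z^s$,
where $s\in\Q$ and $0<s\le1$. As a special case of Boshernitzan's theorem
\cite[Thm.1.3]{Bos}, $(\phi(n))$ is u.d.\ whenever
$\phi\in\cF\setminus\Q z$. The case $\phi\in\Q z$ being elementary, it follows
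that
\begin{equation}\label{weyl}
\sum\nolimits_{n\le N}e^{2\pi\imath\phi(n)}=o(N)\,,\quad
\forall\phi\in\cF\setminus\Z z\,.
\end{equation}

For variable coefficients, the role of the sequences $(\lambda^nn^j)$ is taken
by the following functions. A {\em mode\/} is a function
\[
E(z)=(z/e)^{\mu z}\,\lambda^z\,e^{q(z)}\,z^{\alpha}\,(\ln z)^{\kappa}\,,
\]
where $\mu\in\Q$, $\lambda\in\C\setminus\{0\}$, $\alpha\in\C$,
$\kappa\in\N_0$, and $q$ is a finite complex linear combination of powers
$z^s$ with $s\in\Q$ and $0<s<1$. The triple $(\mu,\lambda,q)$ is the
{\em type\/} of $E$. It is {\em algebraic\/} if $\lambda$ and the coefficients
of $q$ are algebraic. Conjugating $\lambda$, $q$ and $\alpha$ gives the mode
$\overline E$. The {\em growth\/} and the {\em phase\/} of $E$ are the
elements
\[
g_E(z)=\mu(z\ln z-z)+z\ln|\lambda|+\Re q(z)\,,\qquad
\psi_E(z)=\frac{z\arg\lambda+\Im q(z)}{2\pi}
\]
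of $\cF$. With $\gamma_E:=\Im\alpha$, therefore,
\[
E(n)=|E(n)|\,n^{\imath\gamma_E}e^{2\pi\imath\psi_E(n)}\,,\qquad
|E(n)|=e^{g_E(n)}n^{\Re\alpha}(\ln n)^{\kappa}\,.
\]
For any two modes, $|E(n)/E'(n)|$ either is identically $1$ or tends to $0$
or $\infty$. A finite non-empty set $\cZ$ of modes is {\em equimodular\/} if
all $E\in\cZ$ have the same modulus $M=|E|$. They then also have the same
growth $g$, which is referred to as the growth of $\cZ$.

\begin{lem}\label{lemorth}
Let $\cZ$ be equimodular with modulus $M$, and let $c_E\in\C$, $E\in\cZ$, be
not all zero. Then
$0<\limsup_{n\to\infty}|\sum_{E\in\cZ}c_EE(n)|/M(n)<\infty$.
\end{lem}

\begin{proof}
For different $E,E'\in\cZ$ one has
$E(n)/E'(n)=n^{\imath\gamma}e^{2\pi\imath\psi(n)}$ with $\psi\in\cF$, where
$\psi\notin\Z z$ or $\gamma\neq0$. If $\psi\notin\Z z$, then (\ref{weyl}) and
summation by parts give
$\sum_{n\le N}n^{\imath\gamma-1}e^{2\pi\imath\psi(n)}=o(\ln N)$. Otherwise
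this sum is bounded. Hence the bounded sequence
$|\sum c_EE(n)|^2/M(n)^2$ has logarithmic mean $\sum|c_E|^2>0$.
\end{proof}

Solutions of (\ref{eq}) are real unless they are called complex, and
sequences that agree for all large $n$ are identified. Thus the complex
solutions form a space of dimension $d$. The equation has {\em algebraic
coefficients\/} if $a_1,\ldots,a_d\in(\Qb\cap\R)(z)$. The next result is a form
of the Birkhoff--Trjitzinsky theorem \cite{BT,Imm}; a proof is included in
Appendix \ref{app}.

\begin{prop}\label{propBT}
There are a set $\Sigma$ of $d$ modes and a basis $(y^E)_{E\in\Sigma}$ of the
complex solutions of {\rm (\ref{eq})} such that $y^E_n/E(n)\to1$ for every
$E\in\Sigma$. If {\rm (\ref{eq})} has algebraic coefficients, then all modes
in $\Sigma$ have algebraic type.
\end{prop}

Let $x=\sum c_Ey^E$ be a non-terminating, possibly complex solution. Among the
modes with $c_E\neq0$, those of eventually largest modulus $M$ form an
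equimodular set $\cD$, the {\em dominant set\/} of $x$, and
\begin{equation}\label{dom}
x_n=\sum\nolimits_{E\in\cD}c_EE(n)+o\bigl(M(n)\bigr)\,.
\end{equation}
By Lemma \ref{lemorth}, the sequence $(r^{-n}x_n)$, with $r>0$, is of
polynomial size if and only if the growth of $\cD$ is $z\ln r$. The same lemma
shows that if $x_n/E'(n)\to1$ for some mode $E'$, then $|E'|=M$ and
$E'\in\cD$. Thus $\Sigma$ consists of all modes to which some complex solution
is asymptotic. In particular, $\Sigma$ is uniquely determined by (\ref{eq})
and is closed under conjugation. It is called the {\em spectrum\/} of
(\ref{eq}).

The equation is {\em degenerate\/} if $\Sigma$ contains modes of types
$(\mu,\lambda,q)$ and $(\mu,\lambda',q)$ such that $\lambda/\lambda'$ is a
root of unity other than $1$. As for constant coefficients, degeneracy is
removed by passing to sections.

\begin{lem}\label{lemsec}
Given {\rm (\ref{eq})}, there exists $L\in\N$ such that for every solution
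$(x_n)$ and every $\ell\in\{1,\ldots,L\}$ the section $(x_{nL+\ell})$ solves a
non-degenerate equation of the form {\rm (\ref{eq})} and of order at most $d$.
That equation has algebraic coefficients if {\rm (\ref{eq})} does, and for
each mode $E'$ in its spectrum there is an $E\in\Sigma$ with
\[
g_{E'}(z)=g_E(Lz)\quad\mbox{and}\quad\psi_{E'}(z)-\psi_E(Lz)\in\Z z\,.
\]
\end{lem}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

Finally, two results from transcendence theory are needed. Denote by
$\cL=\{w\in\C:e^w\in\Qb\}$ the $\Q$-vector space of logarithms of algebraic
numbers.

\begin{prop}\label{proptr}
{\rm (i)} The quotient of two non-zero elements of $\cL$ is either rational
or transcendental.

{\rm (ii)} If $\xi_1,\ldots,\xi_k\in\C$ are $\Q$-independent, then
\[
\dim_{\Q}\{w\in\cL^k:\xi_1w_1+\ldots+\xi_kw_k=0\}\le k(k-1)\,.
\]
\end{prop}

Part (i) is the Gelfond--Schneider theorem. Part (ii) is due to Waldschmidt
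and Emsalem \cite{W81,Ems}; see \cite[Ch.11]{Wal}. For $k=2$ it is the six
exponentials theorem:
\begin{equation}\label{six}
\dim_{\Q}\{w\in\cL:\xi w\in\cL\}\le2\,,\quad\forall\xi\in\C\setminus\Q\,.
\end{equation}
The {\em four exponentials conjecture}, which is open, asserts that the bound
in (\ref{six}) can be lowered to $1$.

\section{Nonresonance for variable coefficients}\label{sec3}

The aim of this section is to decide, in terms of $\Sigma$, whether all
solutions of a non-degenerate equation conform to BL. For any set $\cZ$ of
modes, let
\[
U_{\cZ}:=\spn\bigl(\{z\}\cup\{\psi_E:E\in\cZ\}\bigr)\subset\cF\,.
\]

\begin{defn}\label{defres}
An equimodular set $\cZ$ with growth $g$ is $b$-{\em resonant\/} if
$g/\ln b\in U_{\cZ}$. The spectrum $\Sigma$ is $b$-{\em nonresonant\/} if none
of its equimodular subsets is $b$-resonant.
\end{defn}

Note that $\cZ$ is $b$-resonant for every $b$ if $g=0$, and for no $b$ if
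$\mu\neq0$. For constant coefficients, $\Sigma$ consists of the modes
$\lambda^zz^j$, where $\lambda$ is a characteristic root and $j\in\N_0$ is
less than its multiplicity. Non-degeneracy and Definition \ref{defres} then
amount to conditions (i) and (ii), respectively, of \cite[Def.3.1]{BE}.

\begin{theorem}\label{thmchar}
Let {\rm (\ref{eq})} be non-degenerate, and let $b$ be a base. The following
are equivalent:
\begin{enumerate}
\item Every solution of {\rm (\ref{eq})} is $b$-Benford or terminating;
\item The spectrum $\Sigma$ is $b$-nonresonant.
\end{enumerate}
\end{theorem}

The proof requires three lemmas. To prepare for the first, fix $\omega\in\R$
and an equimodular set $\cZ$ of $m$ modes, with modulus
$M(z)=e^{g(z)}z^{\beta}(\ln z)^{\kappa}$. Let
$\varphi=\bigl(\omega g,(\psi_E)_{E\in\cZ}\bigr)\in\cF^{1+m}$, and write the
points of $\T^{1+m}$ correspondingly as $t=\bigl(t_0,(t_E)_{E\in\cZ}\bigr)$.
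The closed subgroup
\[
G=\bigl\{t\in\T^{1+m}:k^\top t=0\mbox{ for all }k\in\Z^{1+m}\mbox{ with }
k^\top\varphi\in\Z z\bigr\}
\]
contains every point $\langle\varphi(n)\rangle$. By duality, the character
$t\mapsto e^{2\pi\imath k^\top t}$ is trivial on $G$ exactly if
$k^\top\varphi\in\Z z$, and it is trivial on the identity component $G_0$
exactly if $k^\top\varphi\in\Q z$. Equip $(0,1]\times G$ with the product
${\rm d}s\dd t$ of Lebesgue measure and Haar probability measure.

Since the factors $n^{\imath\gamma_E}$ vary slowly, limits are taken along an
infinite set $\cN\subset\N$ on which, for each $E\in\cZ$, the numbers
$N^{\imath\gamma_E}$ converge to some $\zeta_E$. Call such a set
{\em admissible}. Every infinite subset of $\N$ contains an admissible set.
Given $c_E\in\C$, let
\[
F(s,t)=\sum\nolimits_{E\in\cZ}c_E\,\zeta_E\,s^{\imath\gamma_E}
e^{2\pi\imath t_E}\,,\qquad C_N=\ln M(N)-g(N)\,.
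\]

\begin{lem}\label{lemlim}
{\rm (i)} If $\cZ$ is contained in the spectrum of a non-degenerate equation,
and the $c_E$ are not all zero, then $F\neq0$ almost everywhere on
$(0,1]\times G$.

{\rm (ii)} Assume that $F\neq0$ almost everywhere, and that
$x_n=\sum_{E\in\cZ}c_EE(n)+o(M(n))$. As $N\to\infty$ in $\cN$, the proportion
of $n\le N$ with $x_n=0$ tends to $0$, and the empirical distribution of
\[
\bigl(n/N,\ \langle\omega g(n)\rangle,\ \ln|x_n|-g(n)-C_N\bigr)\,,\quad
n\le N\,,
\]
converges weakly to the distribution of
$\bigl(s,\,t_0,\,\beta\ln s+\ln|F(s,t)|\bigr)$. In particular, for $h\in\Z$,
$\tau=2\pi h\omega$, and $0\le s_0<1$,
\begin{equation}\label{lim}
\frac{e^{-\imath\tau C_N}}{N}\sum_{s_0N<n\le N}|x_n|^{\imath\tau}
\ \longrightarrow\ \int_{s_0}^1 s^{\imath\tau\beta}\int_G
e^{2\pi\imath ht_0}|F(s,t)|^{\imath\tau}\dd t\dd s\,.
\end{equation}
\end{lem}

\begin{proof}
(i) For each $t^*\in G$, the function $(s,t)\mapsto F(s,t^*+t)$ is a
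non-trivial linear combination of the characters
$s^{\imath\gamma_E}e^{2\pi\imath t_E}$ of the connected group
$(0,\infty)\times G_0$. If $E$ and $E'$ give the same character, then
$\gamma_E=\gamma_{E'}$ and $\psi_E-\psi_{E'}\in\Q z$. Since also $|E|=|E'|$,
the two modes have the same $\mu,q,\alpha,\kappa$, and $\lambda/\lambda'$ is a
root of unity. By non-degeneracy, $E=E'$. Different characters are linearly
independent, so $F$ is real-analytic and not identically zero on each
component of $(0,\infty)\times G$. Its zero set is therefore a nullset.

(ii) By (\ref{weyl}), every non-trivial character of $G$, evaluated at
$\langle\varphi(n)\rangle$ and summed over $s_1N<n\le s_2N$, gives $o(N)$.
Hence the empirical distribution of $(n/N,\langle\varphi(n)\rangle)$, $n\le N$,
converges to ${\rm d}s\dd t$. For each $\varepsilon>0$, uniformly for
$\varepsilon N\le n\le N$,
\[
\frac{x_n}{M(n)}-F\bigl(n/N,\langle\varphi(n)\rangle\bigr)\to0\quad
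\mbox{and}\quad\frac{\ln n}{\ln N}\to1\,.
\]
As $F$ is continuous and almost everywhere non-zero, the indices with $x_n=0$
are negligible. For all other indices,
\[
\ln|x_n|-g(n)-C_N=\beta\ln\frac nN+\kappa\ln\frac{\ln n}{\ln N}
+\ln\Bigl|\frac{x_n}{M(n)}\Bigr|\,,
\]
and the continuous mapping theorem gives the asserted convergence. To obtain
(\ref{lim}), integrate the function
$(s,t_0,y)\mapsto{\bf 1}_{(s_0,1]}(s)\,e^{2\pi\imath ht_0+\imath\tau y}$.
\end{proof}

The second lemma concerns individual solutions. It is stated for arbitrary
$\omega$, with $\omega=1/\ln b$ being the case of most interest.

\begin{lem}\label{lemsuf}
Let $(x_n)$ be a non-terminating solution of a non-degenerate equation, with
dominant set $\cD$ of growth $g$. If $\omega\in\R$ and
$\omega g\notin U_{\cD}$, then $(\omega\ln|x_n|)$ is u.d.
\end{lem}

\begin{proof}
Take $\cZ=\cD$, and recall (\ref{dom}). By assumption, $k^\top\varphi\in\Z z$
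forces $k_0=0$. Thus $G=\T\times G'$, where $t_0$ is the coordinate on the
first factor. Since $F$ does not depend on $t_0$, the right-hand side of
(\ref{lim}) vanishes for $h\neq0$. By Lemma \ref{lemlim}, the Weyl sums
$\frac1N\sum_{n\le N}e^{2\pi\imath h\omega\ln|x_n|}$ tend to $0$ along every
admissible set, and hence along $\N$.
\end{proof}

The third lemma takes the place of the explicit computations in
\cite[App.A]{BE}. It is akin to the injectivity of the cosine transform in
convex geometry \cite{Kol}.

\begin{lem}\label{lemgauss}
Let $\chi_1,\ldots,\chi_m$ be characters of a compact Abelian group $G$, let
$\chi=\prod_j\chi_j^{2k_j}$ with $k_j\in\Z$, and let
$\tau\in\R\setminus\{0\}$. Then
\[
J(c)=\int_G\chi\cdot\Bigl|\Re\sum\nolimits_jc_j\chi_j\Bigr|^{\imath\tau}\dd t
\]
is non-zero for all $c$ in a subset of $\C^m$ of positive Lebesgue measure.
\end{lem}

\begin{proof}
Let $Z$ be a standard normal random variable, and
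\[
W(y)=\mathbb E\,|y+Z|^{\imath\tau}=\frac1{\sqrt{2\pi}}\int_{\R}
|u|^{\imath\tau}e^{-(u-y)^2/2}\dd u\,.
\]
The integral defines an entire function, with
$W(0)=2^{\imath\tau/2}\,\Gamma(\frac{1+\imath\tau}2)/\sqrt\pi\neq0$. For
$\sigma>0$, the function
$\mathbb E\,|y+\sigma Z|^{\imath\tau}=\sigma^{\imath\tau}W(y/\sigma)$ solves
the heat equation $\partial_\sigma=\sigma\partial_y^2$. Hence
$W''=\imath\tau W-yW'$, and so $W^{(j+2)}(0)=(\imath\tau-j)W^{(j)}(0)$. It
follows that no derivative of $W$ of even order vanishes at $0$.

Suppose that $J=0$ almost everywhere. Let $Z_1,\ldots,Z_m$ be independent,
rotation-invariant complex Gaussian variables, with $\Re Z_j$ of variance
$1/m$. Then $\Re\sum_jZ_j\chi_j(t)$ is standard normal for every $t\in G$. By
Fubini's theorem,
\[
0=\mathbb E\,J(v_1+Z_1,\ldots,v_m+Z_m)=\int_G\chi\cdot
W\Bigl(\Re\sum\nolimits_jv_j\chi_j\Bigr)\dd t\,,\quad\forall v\in\C^m\,.
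\]
With $K=\sum_j|k_j|$, the homogeneous part of degree $2K$ of this identity is
\[
\int_G\chi\cdot\Bigl(\sum\nolimits_j\bigl(v_j\chi_j+\overline{v_j}\,
\overline{\chi_j}\bigr)\Bigr)^{2K}\dd t=0\,.
\]
On the left is a polynomial in $v$ and $\overline v$. Its coefficient at
$\prod_{k_j<0}v_j^{2|k_j|}\prod_{k_j>0}\overline{v_j}^{\,2k_j}$ is a positive
multiple of $\int_G\chi\overline\chi\dd t=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmchar}]
Let $\omega=1/\ln b$. The implication (ii)$\Rightarrow$(i) follows from Lemma
\ref{lemsuf} and Proposition \ref{propud}(i).

To prove (i)$\Rightarrow$(ii), assume (i), and suppose that
$\cZ\subset\Sigma$ is equimodular and $b$-resonant. Enlarging $\cZ$, assume
that it is a maximal equimodular subset, and hence closed under conjugation.
Clearing denominators yields $h\in\N$ and $k_E\in\Z$ with
$h\omega g-2\sum_Ek_E\psi_E\in\Z z$, so that
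\begin{equation}\label{rel}
ht_0=2\sum\nolimits_{E\in\cZ}k_Et_E\,,\quad\forall t\in G\,.
\end{equation}
By Dirichlet's approximation theorem there are arbitrarily large $u\in\R$ for
which all $e^{\imath u\gamma_E}$ are arbitrarily close to $1$. Taking
$N=\lfloor e^u\rfloor$ gives an admissible set with $\zeta_E=1$ for all $E$.

For $c\in\C^{\cZ}$ consider the real solution $x=\Re\sum_{E\in\cZ}c_Ey^E$. It
satisfies
$x_n=\sum_{E\in\cZ}\frac12(c_E+\overline{c_{\overline E}})E(n)+o(M(n))$. Since
$\gamma_{\overline E}=-\gamma_E$, and $t_{\overline E}=-t_E$ on $G$, the
associated function is
\[
F(s,t)=\Re\sum\nolimits_{E\in\cZ}c_E\,s^{\imath\gamma_E}e^{2\pi\imath t_E}\,.
\]
By Fubini's theorem, almost every $c$ has the property that $F(1,t)\neq0$ for
almost all $t\in G$. Fix such a $c$. Being analytic in $s$, the function $F$
is then non-zero almost everywhere, so Lemma \ref{lemlim}(ii) applies. In
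particular $x$ is not terminating, and by (i) it is $b$-Benford. The
right-hand side of (\ref{lim}) therefore vanishes for every $s_0$. Divide it
by $1-s_0$ and let $s_0\to1$. Dominated convergence yields
\[
\int_Ge^{2\pi\imath ht_0}\Bigl|\Re\sum\nolimits_{E\in\cZ}c_E
e^{2\pi\imath t_E}\Bigr|^{\imath\tau}\dd t=0\,,\quad\tau=2\pi h\omega\neq0\,.
\]
This holds for almost every $c$, which in view of (\ref{rel}) contradicts
Lemma \ref{lemgauss}.
\end{proof}

\begin{example}
(i) The values $H_n(y)$ of the Hermite polynomials solve
$x_n=2yx_{n-1}-2(n-1)x_{n-2}$. The two modes have the types
$(\frac12,\pm\imath\sqrt2,\mp\imath y\sqrt{2z})$. For real $y\neq0$ the
equation is non-degenerate, and $\Sigma$ is $b$-nonresonant for all $b$
because $\mu\neq0$. Thus $(H_n(y))$ is $b$-Benford for every $b$. For $y=0$
the equation is degenerate, and every other term of $(H_n(0))$ vanishes.

(ii) The values of the Laguerre polynomials at $y\neq0$ solve
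$nx_n=(2n-1-y)x_{n-1}-(n-1)x_{n-2}$, with types $(0,1,\pm2\sqrt{-yz})$. If
$y<0$, then both phases vanish and $g=\pm2\sqrt{|y|z}$. Hence every
non-terminating solution is $b$-Benford for every $b$. If $y>0$, then $g=0$,
and $\Sigma$ is resonant for every $b$.
\end{example}

\section{Exceptional bases}\label{sec4}

For a fixed equimodular set with non-zero growth, resonance confines $1/\ln b$
to a $\Q$-vector space of finite dimension. Schanuel's conjecture would imply
that the numbers $1/\ln b$, with $b$ primitive, are $\Q$-independent
\cite{Law}. Unconditionally, Burrell and Yu \cite{BY} have used the six
exponentials theorem to find an independent triple among a few candidates.
The following theorem is an unconditional substitute for independence in
every dimension. Note that no arithmetic assumption is made about $V$.

\begin{theorem}\label{thmrec}
Let $V\subset\R$ be a $\Q$-vector space of dimension $k\in\N$, and let $\cB$
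be the set of primitive bases $b$ with $1/\ln b\in V$. Then
\[
\dim_{\Q}\spn\{\ln b:b\in\cB\}\le k^2-k+1\quad\mbox{and}\quad
\#\cB\le\binom{k^2-1}{k-1}\,.
\]
\end{theorem}

\begin{proof}
Assume that $\cB\neq\varnothing$, and let $\xi=(\xi_1,\ldots,\xi_k)$ be a
basis of $V$. For $b\in\cB$ write $1/\ln b=\xi^\top p_b$ with
$p_b\in\Q^k\setminus\{0\}$. Then
\[
w_b:=(\ln b)\,p_b\in\cL^k\quad\mbox{and}\quad\xi^\top w_b=1\,.
\]
Let $b_1,\ldots,b_m\in\cB$ have $\Q$-independent logarithms. If
$\sum_jc_jw_{b_j}=0$ with $c_j\in\Q$, then looking at each coordinate shows
that $c_jp_{b_j}=0$, and hence $c_j=0$, for all $j$. Consequently the $m-1$
vectors $w_{b_j}-w_{b_1}$, $j\ge2$, are $\Q$-independent. They all satisfy
$\xi^\top w=0$, so $m-1\le k(k-1)$ by Proposition \ref{proptr}(ii). This is
the first assertion.

For the second assertion, let $X,Y\subset\C$ be the $\Qb$-spans of $V$ and of
$\{\ln b:b\in\cB\}$, respectively. Their dimensions over $\Qb$ satisfy
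$k'\le k$ and $m'\le k^2-k+1$. Multiplication of complex numbers defines a
$\Qb$-linear map $\Pi:X\otimes_{\Qb}Y\to\C$. In the projective space
$\PP(X\otimes Y)$ over $\Qb$, intersect the Segre variety
$\{[x\otimes y]:x\neq0,\,y\neq0\}$ with the linear subspace
$\PP(\Pi^{-1}(\Qb))$, and call the intersection $S$. On $\Pi^{-1}(\Qb)$ the
map $\Pi$ is a linear form, and this form has no zero on $S$ because $\C$ has
no zero divisors. A projective algebraic set that misses a hyperplane is
finite. By B\'ezout's inequality \cite[Sec.8.4]{Ful}, $\#S$ is at most the
degree of the Segre variety:
\[
\#S\le\binom{k'+m'-2}{k'-1}\le\binom{k^2-1}{k-1}\,.
\]
Each $b\in\cB$ gives a point $[(1/\ln b)\otimes\ln b]$ of $S$. If $b$ and $b'$
give the same point, then $\ln b/\ln b'$ is algebraic. By Proposition
\ref{proptr}(i) it is rational, and so $b=b'$.
\end{proof}

The second half of this proof adapts the familiar geometric argument for
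Hopf's theorem on bilinear maps without zero divisors.

Return now to an arbitrary, possibly degenerate equation (\ref{eq}). For each
{\em non-zero\/} $g\in\{g_E:E\in\Sigma\}$ let
\[
\Sigma_g=\{E\in\Sigma:g_E=g\}\,,\quad d_g=\#\Sigma_g\,,\quad
V_g=\{\omega\in\R:\omega g\in U_{\Sigma_g}\}\,.
\]
The set $\Sigma_g$ is closed under conjugation, and
$\psi_E+\psi_{\overline E}\in\Z z$ for every $E$. Thus each conjugate pair
adds at most one dimension to $U_{\Sigma_g}$, and a self-conjugate mode adds
none. Since $\omega\mapsto\omega g$ is one-to-one,
\begin{equation}\label{dim}
\dim_{\Q}V_g\le1+\lfloor d_g/2\rfloor\le d_g\,.
\end{equation}

\begin{lem}\label{lemV}
Let $(x_n)$ be a solution of {\rm (\ref{eq})} no section of which is
terminating or of polynomial size. Then $(\omega\ln|x_n|)$ is u.d.\ for every
$\omega\in\R\setminus\bigcup_gV_g$.
\end{lem}

\begin{proof}
Choose $L$ as in Lemma \ref{lemsec}, and let $1\le\ell\le L$. The section
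$(x_{nL+\ell})$ is a non-terminating solution of a non-degenerate equation.
It is not of polynomial size, so its dominant set $\cD$ has non-zero growth.
By Lemma \ref{lemsec}, this growth equals $g(Lz)$ for one of the functions $g$
above, and every element of $U_{\cD}$ has the form $\phi(Lz)$ with
$\phi\in U_{\Sigma_g}$. Hence $\omega\notin V_g$ implies
$\omega g(Lz)\notin U_{\cD}$. Now apply Lemma \ref{lemsuf} and Proposition
\ref{propud}(ii).
\end{proof}

\begin{theorem}\label{thmreal}
For every solution $(x_n)$ of {\rm (\ref{eq})} the following are equivalent:
\begin{enumerate}
\item $(x_n)$ is $b$-Benford for infinitely many bases $b$;
\item There is a set $\cB$ of at most $d^d$ primitive bases, at most $d^2$ of
them prime, such that $(x_n)$ is $b$-Benford whenever $b$ is not a power of an
element of $\cB$;
\item No section of $(x_n)$ is terminating or of polynomial size.
\end{enumerate}
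The set $\cB$ can be chosen to depend on the equation only.
\end{theorem}

\begin{proof}
Clearly (ii)$\Rightarrow$(i). To prove (iii)$\Rightarrow$(ii), let $\cB$
consist of all primitive $b$ with $1/\ln b\in\bigcup_gV_g$. If $b$ is not a
power of an element of $\cB$, then $1/\ln b\notin\bigcup_gV_g$, and $(x_n)$ is
$b$-Benford by Lemma \ref{lemV}. By Theorem \ref{thmrec} and (\ref{dim}), a
space $V_g$ of dimension $k\ge1$ contributes to $\cB$ at most
$k^{2k-2}\le d_g^{d_g}$ bases, and at most $k^2\le d_g^2$ primes. Since
$\sum_gd_g\le d$, this proves (ii).

It remains to show that (i) fails whenever (iii) does. If a section is
terminating, then $(x_n)$ is not $b$-Benford for any $b$. Assume therefore
that some section is of polynomial size. Split it by means of Lemma
\ref{lemsec}. All resulting sections are polynomially bounded, so at least one
of them, $(u_n)=(x_{nL+\ell})$ say, is again of polynomial size. It solves a
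non-degenerate equation, and its dominant set has growth $0$. By Lemma
\ref{lemlim}, the empirical distribution of $\ln|u_n|-C_N$, $n\le N$,
converges along an admissible set to a probability measure on $\R$. Hence
there is a constant $C$ such that, for infinitely many $N$,
\[
\#\bigl\{n\le N:\bigl|\ln|u_n|-C_N\bigr|\le C\bigr\}\ge N/2\,.
\]
For these $N$ and every $b$, at least $N/2$ of the first $NL+\ell$ numbers
$\log_b|x_n|$ lie in one interval of length $2C/\ln b$. If $(x_n)$ is
$b$-Benford, it follows that $1/(2L)\le2C/\ln b$, that is, $b\le e^{4CL}$.
\end{proof}

For integer sequences the dichotomy takes the sharper form announced in the
Introduction.

\begin{theorem}\label{thmint}
For every solution $(x_n)$ of {\rm (\ref{eq})} with values in $\Z$ the
following are equivalent:
\begin{enumerate}
\item $(x_n)$ is $b$-Benford for at least one base $b$;
\item $(x_n)$ is $b$-Benford for every base $b$, except possibly for the
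powers of at most $d^d$ integers;
\item There are no $L\in\N$, $\ell\in\N_0$ and polynomial $P$ such that
$x_{nL+\ell}=P(n)$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again, (ii)$\Rightarrow$(i) is clear. For (i)$\Rightarrow$(iii), let $(x_n)$
be $b$-Benford, and suppose that $x_{nL+\ell}=P(n)$ for all large $n$. Then
$P\neq0$. Given $\varepsilon>0$ and large $N$, the numbers $\log_b|P(n)|$ with
$N<n\le(1+\varepsilon)N$ lie in an interval of length
$(1+\deg P)\varepsilon/\ln b$. They make up a proportion $1/L+o(1)$ of the
numbers $\log_b|x_j|$ with $NL+\ell<j\le(1+\varepsilon)NL+\ell$, and the
latter become uniformly distributed modulo one as $N\to\infty$. Hence
$1/L\le(1+\deg P)\varepsilon/\ln b$, which is false for small $\varepsilon$.

Finally, assume that (ii) fails. By Theorem \ref{thmreal}, some section
$(u_n)$ is polynomially bounded, so $f(w)=\sum_nu_nw^n$ has integer
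coefficients and converges for $|w|<1$. Sections of P-recursive sequences are
P-recursive, and hence $f$ solves a linear differential equation with
polynomial coefficients \cite{Sta}. Thus $f$ can be continued analytically
across the unit circle. By the P\'olya--Carlson theorem \cite{Car}, an integer
power series with these properties has the form $Q(w)/(1-w^m)^j$ with a
polynomial $Q$ and $m,j\in\N$. Therefore $(u_{nm})$ eventually agrees with a
polynomial, and (iii) fails.
\end{proof}

In the remainder of this section the base is fixed and the equation varies.
The key observation is that all resonances with algebraic data, whatever the
number of modes involved, are instances of (\ref{six}) for one and the same
$\xi$.

\begin{lem}\label{lemfix}
For every base $b$ there are a positive algebraic number $\rho_b$ and a number
field $K_b\not\subset\R$ with the following property. If $\cZ$ is a
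$b$-resonant equimodular set of modes of algebraic types
$(\mu,\lambda_E,q_E)$, then its growth is $z\ln r$, where
\begin{equation}\label{rate}
r=b^{\nu}\rho_b^{\nu'}\quad\mbox{with }\nu,\nu'\in\Q\,.
\end{equation}
Moreover, either $r\in b^{\Q}$, or $K_b$ is contained in the field generated
by the numbers $\lambda_E$ and $\overline{\lambda_E}$. If the four
exponentials conjecture is true, then one may take $\rho_b=1$.
\end{lem}

\begin{proof}
The $\Q$-vector space
$\cL_b=\{w\in\cL\cap\R:\pi\imath w/\ln b\in\cL\}$ contains $\ln b$. By
(\ref{six}) it has dimension at most $2$, and it has dimension $1$ under the
four exponentials conjecture. If the dimension is $1$, let $\rho_b=1$ and
$K_b=\Q(\imath)$. Otherwise choose $\rho_b$ such that $\ln b$ and $\ln\rho_b$
form a basis. In this case $\eta=e^{\pi\imath\log_b\rho_b}$ is algebraic, has
modulus $1$, and is not a root of unity. Let $K_b$ be a field of least degree
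among the fields $\Q(\eta^j)$, $j\in\N$. Then $K_b\not\subset\R$. If
$K_b=\Q(\eta^{j_0})$, then by minimality
$K_b=\Q(\eta^{j_0j})\subset\Q(\eta^j)$ for every $j\in\Z\setminus\{0\}$.

Now let $g/\ln b=p_0z+\sum_Ep_E\psi_E$ with $p_0,p_E\in\Q$, and compare
coefficients. The coefficient of $z\ln z$ shows that $\mu=0$. For $0<s<1$, the
coefficient $c$ of $z^s$ in $g$ is algebraic and satisfies
$c/\ln b=c'/(2\pi)$ with $c'$ algebraic. If $c\neq0$, then $\pi\imath/\ln b$
is algebraic, contrary to Proposition \ref{proptr}(i). Thus $g=z\ln r$, where
$r=|\lambda_E|$ is algebraic. The coefficient of $z$ gives
\begin{equation}\label{coef}
\pi\imath\,\frac{\ln r}{\ln b}=p_0\,\pi\imath+\frac12\sum\nolimits_E
p_E\,\imath\arg\lambda_E\ \in\ \cL\,.
\end{equation}
Hence $\ln r\in\cL_b$, which is (\ref{rate}). If $r\notin b^{\Q}$, then
$\rho_b\neq1$ and $\nu'\neq0$. Let $J$ be a common denominator of $\nu$,
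$\nu'$, $p_0$ and all $p_E$. Multiplying (\ref{coef}) by $4J$ and
exponentiating yields
$\eta^{4J\nu'}=\prod_E(\lambda_E/\overline{\lambda_E})^{Jp_E}$, and the
assertion about $K_b$ follows.
\end{proof}

\begin{theorem}\label{thmfix}
Let $b$ be a base, and let $(x_n)$ solve an equation {\rm (\ref{eq})}, of any
order, with algebraic coefficients. Then $(x_n)$ is $b$-Benford unless it has
a section $(u_n)$ such that either $(u_n)$ is terminating, or $(r^{-n}u_n)$ is
of polynomial size for some $r$ of the form {\rm (\ref{rate})}.
\end{theorem}

\begin{proof}
If $(x_n)$ is not $b$-Benford, then by Proposition \ref{propud} one of the
sections $(u_n)$ provided by Lemma \ref{lemsec} is not $b$-Benford either.
Unless $(u_n)$ is terminating, its dominant set is $b$-resonant, by Lemma
\ref{lemsuf}. The modes in that set have algebraic types, by Proposition
\ref{propBT}, so Lemma \ref{lemfix} applies.
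\end{proof}

Theorem \ref{thmfix} covers every non-terminating P-recursive sequence of
integers. Indeed, clearing denominators in (\ref{eq}) and expanding the
coefficients in a basis over $\Q$ produces an equation with rational
coefficients. For constant rational coefficients, Lemma \ref{lemfix} reduces
the criterion of \cite{BE} to a purely algebraic test, outside one family of
equations.

\begin{cor}\label{corconst}
Let $a_1,\ldots,a_d\in\Q$ with $a_d\neq0$, and let $b$ be a base. Assume that
the splitting field of $p(z)=z^d-a_1z^{d-1}-\ldots-a_d$ does not contain
$K_b$. The following are equivalent:
\begin{enumerate}
\item Every non-terminating solution of {\rm (\ref{eq})} is $b$-Benford;
\item No quotient of two different roots of $p$ is a root of unity, and no
root of $p$ has its modulus in $b^{\Q}$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is contained in \cite[Thm.3.16]{BE}.
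Conversely, if (ii) holds, then the equation is non-degenerate, and $\Sigma$
is $b$-nonresonant by Lemma \ref{lemfix}. Theorem \ref{thmchar} gives (i).
\end{proof}

\begin{example}\label{exmain}
(i) The spectrum of (\ref{ex}) is $\{(1\pm2\imath)^z\}$, and
$\vartheta=\frac1\pi\arctan2$ is irrational. Resonance means that
$\log_b\sqrt5=p+p'\vartheta$ with $p,p'\in\Q$. If $p'=0$, then $b$ is a power
of $5$. If $p'\neq0$, then $\ln b$ belongs to
$\{w\in\cL:\vartheta w\in\cL\}$. This space contains $\pi\imath$, so by
(\ref{six}) it contains the logarithm of at most one primitive base. Hence all
non-trivial solutions of (\ref{ex}) are $b$-Benford unless $b$ is a power of
$5$ or of at most one further integer.

(ii) The coefficient $x_n$ of $w^n$ in $(1+w-w^2)^n$ satisfies
$nx_n=(2n-1)x_{n-1}-5(n-1)x_{n-2}$. The spectrum is
$\{(1\pm2\imath)^zz^{-1/2}\}$, so the conclusion of (i) holds for this
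sequence too.

(iii) The three equations listed in the Introduction satisfy condition (ii) of
Corollary \ref{corconst} for $b=10$. Their splitting fields are $\Q(\imath)$,
$\Q(\imath\sqrt2)$ and $\Q(\imath\sqrt7)$, and at most one of these contains
$K_{10}$. More generally, for second-order equations with constant rational
coefficients, the algebraic test can fail for at most one imaginary quadratic
splitting field.
\end{example}

\section{Further consequences and concluding remarks}\label{sec5}

Nonresonance is generic among real matrices, in the sense of both measure and
category \cite[Sec.4]{BE}, but this carries no information about integer
equations. Corollary \ref{corconst} provides an arithmetic counterpart.

\begin{cor}
Let $d\in\N$, and let $b$ be a base. As $H\to\infty$, the proportion of
$(a_1,\ldots,a_d)\in\Z^d\cap[-H,H]^d$ for which $a_d\neq0$ and every
non-terminating solution of {\rm (\ref{eq})} is $b$-Benford tends to $1$.
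\end{cor}

\begin{proof}
By Hilbert's irreducibility theorem in its quantitative form \cite{Coh}, all
but a vanishing proportion of the polynomials $p$ have Galois group $S_d$ over
$K_b$. Their splitting fields do not contain $K_b$. The order of a root of
unity that is a quotient of two roots of $p$ is bounded in terms of $d$. Hence
the degenerate equations lie on finitely many hypersurfaces and may be
discarded, as may those with $a_d=0$ or $|a_d|\in b^{\Q}$. Suppose that one of
the remaining polynomials has a root $\lambda$ with $|\lambda|\in b^{\Q}$, so
that $(\lambda\overline\lambda)^m\in\Q$ for some $m\in\N$. Since
$|a_d|\notin b^{\Q}$, there is a root
$\lambda'\notin\{\lambda,\overline\lambda\}$. Applying the transposition of
$\lambda$ and $\lambda'$ shows that $\lambda/\lambda'$ is a root of unity, a
contradiction. Thus Corollary \ref{corconst} applies.
\end{proof}

Theorem \ref{thmrec} also shows that the significands of one sequence in
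suitable different bases are asymptotically independent.

\begin{cor}
Let $(x_n)$ satisfy the conditions of Theorem {\rm \ref{thmreal}}. Every
infinite set of primitive bases contains a sequence $b_1,b_2,\ldots$ such
that, for each $m\in\N$, the points
$\langle(\log_{b_1}|x_n|,\ldots,\log_{b_m}|x_n|)\rangle$ are uniformly
distributed in $\T^m$.
\end{cor}

\begin{proof}
Let $V=\sum_gV_g$. By Theorem \ref{thmrec}, the bases can be chosen
successively such that $1/\ln b_m\notin V+\spn\{1/\ln b_j:j<m\}$. Then
$\omega=\sum_jh_j/\ln b_j\notin V$ for every $h\in\Z^m\setminus\{0\}$, and the
claim follows from Lemma \ref{lemV} and Weyl's criterion.
\end{proof}

\begin{rem}
(i) The results apply to the non-autonomous system $Y_{n+1}=A(n)Y_n$, where
$A$ is an invertible $d\times d$-matrix over $\R(z)$. By the elimination used
in the proof of Lemma \ref{lemsec}, each sequence $(v^\top Y_n)$ with
$v\in\R^d$ solves an equation (\ref{eq}) of order at most $d$.

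(ii) The number of exceptional primitive bases cannot be bounded independently
of $d$. If $b_1,\ldots,b_L$ are different primes and
$x_{nL+\ell}=b_\ell^{\,n}$, then $(x_n)$ solves an equation of order $L^2$ and
satisfies the conditions of Theorem \ref{thmint}, yet it is not
$b_\ell$-Benford for any $\ell$. The bound $d^d$ is probably far too large,
however. By (\ref{dim}) and \cite{Law}, Schanuel's conjecture would replace it
by $d$.

(iii) The remaining obstacle for a fixed base is a genuine problem of
transcendence theory. Suppose that $\rho_b\neq1$ in the proof of Lemma
\ref{lemfix}. The second-order equation with characteristic roots
$\rho_b\eta^{\pm1}$ then has algebraic coefficients and is non-degenerate and
$b$-resonant, although $\rho_b\notin b^{\Q}$. Hence Theorem \ref{thmfix} holds
with $\rho_b=1$ if and only if the four exponentials conjecture holds for
$\xi=\pi\imath/\ln b$ and real $w$.
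\end{rem}

\appendix

\section{Some auxiliary results}\label{app}

This appendix derives Proposition \ref{propBT} and Lemma \ref{lemsec} from the
formal classification of difference systems. Let
$\cP=\bigcup_{p\in\N}\C((z^{-1/p}))$ be the field of formal Puiseux series,
with the automorphism $\sigma f(z)=f(z+1)$. Matrices
$A,B\in{\rm GL}_d(\cP)$ are {\em equivalent\/} if $\sigma(T)B=AT$ for some
$T\in{\rm GL}_d(\cP)$. The following result goes back to Turrittin \cite{Tur};
see also \cite{Pra} and \cite[Ch.6]{PS}.

\begin{prop}\label{propTur}
Every $A\in{\rm GL}_d(\cP)$ is equivalent to a block-diagonal matrix with
blocks $f\cdot(1+z^{-1})^{N}$, where in each block $f\in\cP\setminus\{0\}$,
and $N$ is a constant, strictly upper triangular matrix.
\end{prop}

Every $f\in\cP\setminus\{0\}$ has a unique representation
\[
f=\lambda z^{\mu}\exp\bigl(q'(z)+cz^{-1}+\mbox{terms of lower order}\bigr)\,,
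\]
where $(\mu,\lambda,q)$ is a type and $q'$ is the derivative of $q$. Call it
the type of $f$. The quotients $\sigma(f)/f$ are exactly the series
$1+cz^{-1}+(\mbox{terms of lower order})$ with $c\in\Q$, as is seen by taking
logarithms and solving term by term. Thus two scalars are equivalent if and
only if they have the same type and their numbers $c$ differ by a rational. For
a mode $E$ with $\kappa=0$, the quotient $E(z+1)/E(z)$ is a convergent Puiseux
series of the same type as $E$, with $c=\alpha+\mu/2$. Hence every non-zero
scalar is equivalent to such a quotient.

By Proposition \ref{propTur}, every $A$ is equivalent to a triangular matrix.
The types of its diagonal entries are called the types of $A$. They do not
depend on the triangular form chosen, by the Jordan--H\"older theorem, since
triangular forms correspond to composition series of the difference module
defined by $A$. For the same reason, the types of a block-triangular matrix
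are those of its diagonal blocks.

With $Y_n=(x_n,\ldots,x_{n+d-1})^\top$, equation (\ref{eq}) becomes
$Y_{n+1}=A(n)Y_n$, where the companion matrix $A\in{\rm GL}_d(\R(z))$ satisfies
$(AY)_i=Y_{i+1}$ for $i<d$. From now on, $A$ denotes this matrix.

\begin{proof}[Proof of Proposition \ref{propBT}]
By the above, $\sigma(\widehat T)B=A\widehat T$ with
$\widehat T\in{\rm GL}_d(\cP)$ and
\[
B=D\cdot(1+z^{-1})^N\,,\qquad D={\rm diag}\bigl[E_i(z+1)/E_i(z)\bigr]_{i=1}^d\,.
\]
Here the $E_i$ are modes with $\kappa=0$, and $N$ is constant, nilpotent and
block-diagonal. After merging blocks, it can be assumed that $E_i$ is the same
for all $i$ in one block, and that different blocks belong to inequivalent
scalars.

Let $K$ be large, and let $T$ be a sufficiently long finite truncation of
$\widehat T$. The substitution $Y_n=T(n)n^Nw_n$ leads, for large $n$, to
\[
w_{n+1}=D(n)\bigl(I+R(n)\bigr)w_n\,,\qquad R(n)=O(n^{-K})\,.
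\]
This system is solved as in the discrete Levinson theorem \cite{BL}. Fix $j$,
put $w_n=E_j(n)v_n$ and $\pi_i=E_i/E_j$, and consider for $n\ge n_0$ the
equations
\[
v_{n,i}=\delta_{ij}+\left\{
\begin{array}{ll}
\displaystyle\phantom{-}\sum_{n_0\le m<n}\frac{\pi_i(n)}{\pi_i(m)}
\bigl(R(m)v_m\bigr)_i&\mbox{if }g_{E_i}-g_{E_j}\to-\infty\,,\\[5mm]
\displaystyle-\sum_{m\ge n}\frac{\pi_i(n)}{\pi_i(m)}\bigl(R(m)v_m\bigr)_i
&\mbox{otherwise}\,.
\end{array}\right.
\]
Any bounded solution $(v_n)$ of these yields a solution $(w_n)$. In the first
case $n^K|\pi_i(n)|$ is eventually decreasing, so
$|\pi_i(n)/\pi_i(m)|\le(m/n)^K$ for $n_0\le m<n$. In the second case
$n^C|\pi_i(n)|$ is eventually increasing, with $C$ independent of $K$, so
$|\pi_i(n)/\pi_i(m)|\le(m/n)^C$ for $m\ge n$. If $K>C+1$, then both sums are
$O(n^{1-K})\sup_m|v_m|$, uniformly in large $n_0$. The contraction principle
therefore gives a solution with $v_n=e_j+O(n^{1-K})$, where $e_j$ is the
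$j$-th unit vector.

Let $\widehat P_j\in\cP[\ln z]$ be the first entry of $\widehat Tz^Ne_j$. What
has been shown is that, for every $K'$, equation (\ref{eq}) has a complex
solution
\begin{equation}\label{asy}
E_j(n)\bigl(P_j(n)+O(n^{-K'})\bigr)\,,
\end{equation}
where $P_j$ consists of the terms of $\widehat P_j$ of order at least
$z^{-K'}$.

Within one block, the $\widehat P_j$ are linearly independent over $\C$. To
see this, extend $\sigma$ by $\sigma(\ln z)=\ln z+\ln(1+z^{-1})$. Let
$c\in\C^d$ be supported in the block, and let $f$ be the corresponding entry
of $D$. Then $\widehat Y=\widehat Tz^Nc$ satisfies
$A\widehat Y=f\sigma(\widehat Y)$, and hence
$\widehat Y_{i+1}=f\sigma(\widehat Y_i)$ for $i<d$. Thus $\widehat Y_1=0$
implies $\widehat Y=0$, and so $c=0$.

By Gaussian elimination, the span of the $\widehat P_j$ of one block has a
basis whose leading terms $z^{s}(\ln z)^{\kappa}$, with $s\in\Q$, are all
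different. For $K'$ large enough, the corresponding combinations of the
solutions (\ref{asy}) are asymptotic to the modes
$E_j(z)z^s(\ln z)^\kappa$. Modes from different blocks differ, because the
blocks are inequivalent. Altogether there are $d$ solutions asymptotic to $d$
different modes, and by Lemma \ref{lemorth} they are linearly independent.
Note that the types occurring in $\Sigma$ are precisely the types of $A$.

Finally, let (\ref{eq}) have algebraic coefficients. Every field automorphism
of $\C$ that fixes $\Qb$ acts coefficientwise on $\cP$, commutes with
$\sigma$, and fixes $A$. It therefore permutes the finitely many types of $A$.
A transcendental number has an infinite orbit under these automorphisms, so
all types of $A$ are algebraic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemsec}]
Choose $L$ such that $(\lambda/\lambda')^L=1$ whenever $\lambda,\lambda'$
occur in $\Sigma$ and $\lambda/\lambda'$ is a root of unity. Then
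$Y_{(n+1)L+\ell}=A_\ell(n)Y_{nL+\ell}$, with
\[
A_\ell(z)=A(Lz+\ell+L-1)\cdots A(Lz+\ell+1)A(Lz+\ell)\,.
\]
By means of $\widehat T(Lz+\ell)$, this matrix is equivalent to the analogous
product formed with $B$. The latter is triangular, with diagonal entries
$E_i(Lz+\ell+L)/E_i(Lz+\ell)$. Hence the types of $A_\ell$ are
\begin{equation}\label{types}
\bigl(L\mu,\ L^{L\mu}\lambda^L,\ q(Lz)\bigr)\,,
\end{equation}
where $(\mu,\lambda,q)$ runs through the types occurring in $\Sigma$.

Define row vectors of rational functions by $v_0=e_1^\top$ and
$v_{i+1}=\sigma(v_i)A_\ell$. Then $u_n=x_{nL+\ell}$ satisfies
$u_{n+i}=v_i(n)Y_{nL+\ell}$ for large $n$. Let $d'\le d$ be the least index
for which there is a relation $v_{d'}=\sum_{i<d'}c_iv_i$ with rational
functions $c_i$. These have algebraic coefficients if (\ref{eq}) does. The map
$v\mapsto\sigma(v)A_\ell$ preserves linear independence, so
$v_1,\ldots,v_{d'}$ are independent, and $c_0\neq0$. Thus $(u_n)$ solves an
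equation of the form (\ref{eq}) and of order $d'$. Its companion matrix $A'$
satisfies $\sigma(T')A_\ell=A'T'$, where $T'$ has the rows
$v_0,\ldots,v_{d'-1}$. Completing $T'$ to an invertible matrix shows that
$A_\ell$ is equivalent to a block-triangular matrix having $A'$ as a diagonal
block. Consequently, every mode $E'$ of the new equation has a type of the
form (\ref{types}). This gives the stated formulae for $g_{E'}$ and
$\psi_{E'}$. If two types (\ref{types}) have the same first and third entries,
and the quotient $(\lambda/\lambda')^L$ of their second entries is a root of
unity, then this quotient equals $1$ by the choice of $L$. Hence the new
equation is non-degenerate.
\end{proof}

\end{document}
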